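\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:}}{\hfill$\Box$\medskip}

\def\C{\mathbb C}
\def\aw{\mathfrak{aw}}
\def\cZ{\mathcal Z}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cQ{\mathcal Q}

\begin{document}

\title{\bf Askey--Wilson algebras and the\\ centralizers of $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tensor product of $n$ finite-dimensional irreducible
$U_q(\mathfrak{sl}_2)$-modules of arbitrary dimensions, where $q$ is not a root
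of unity. We present its centralizer algebra by generators and relations, as an
explicit quotient of the higher rank Askey--Wilson algebra $\aw(n)$. This answers
a question of Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy. For $n=3$ we prove
the conjecture of Cramp\'e, Vinet and Zaimi when $q$ is transcendental, and we
show that their relations do not suffice for every $q$.

\medskip
\noindent
{\bf Keywords}. Askey--Wilson algebra, centralizer algebra, Leonard pair,
$q$-Racah type, Schur--Weyl duality.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}.
Primary: 17B37. Secondary: 16S15; 33D80.
\end{abstract}

\section{Introduction}

In \cite{Jimbo} Jimbo established a Schur--Weyl duality for quantum groups. For
$U=U_q(\mathfrak{sl}_2)$ it identifies the centralizer of a tensor power of the
two-dimensional module with the Temperley--Lieb algebra. In \cite{LZ} Lehrer and
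Zhang treated the three-dimensional module, using the Birman--Murakami--Wenzl
algebra. One would like a presentation of
\[
\cZ={\rm End}_U(V_{a_1}\otimes\cdots\otimes V_{a_n})
\]
in general, where $V_a$ is the irreducible module of type 1 and dimension $a$. In
\cite{FP} Flores and Peltola found generators for $\cZ$, and found the relations
in some special cases.

\medskip\noindent
For $n=3$ the intermediate Casimir elements satisfy the Askey--Wilson relations
\cite{GZ,H2}. Following a proposal made in \cite{CPV} for $q=1$, Cramp\'e, Vinet
and Zaimi \cite{CVZ} conjectured that $\cZ$ is obtained from these relations by
imposing certain polynomial identities. They verified this in several cases. In
\cite{CPVZ} a presentation involving braid generators was obtained for
$a_1=a_2=a_3$. In \cite{CFPR} Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy
defined an algebra $\aw(n)$ by generators and relations. They posed the problem of
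describing $\cZ$ as a quotient of $\aw(n)$, for all $n$ and all
$a_1,\ldots,a_n$.

\medskip\noindent
We solve this problem for every $q$ that is not a root of unity. The algebra
$\aw(n)$ has a generator $C_I$ for each interval $I\subseteq\{1,\ldots,n\}$. Put
$L_k=C_{[1,k]}$ and $B_k=C_{[k,k+1]}$. After deleting trivial tensor factors,
Theorem \ref{thm:main} states that $\cZ$ is the quotient of $\aw(n)$ by four
families of relations:
\begin{enumerate}
\item[(R1)] the value of each $C_{\{k\}}$;
\item[(R2)] the Clebsch--Gordan rule for the pair $L_{k-1},L_k$;
\item[(R3)] the minimal polynomial of $B_k$;
\item[(R4)] one Casimir relation for the pair $L_k,B_k$.
\end{enumerate}
In Theorem \ref{thm:cvz} we deduce the conjecture of \cite{CVZ} for
transcendental $q$. Example \ref{ex:special} shows that some condition on $q$ is
needed there.

\medskip\noindent
Part of our argument resembles the method of Ito and Terwilliger \cite{IT}. They study a
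subconstituent algebra whose two generators act on each irreducible module as a
Leonard pair of $q$-Racah type. They compute on one module at a time, record the
parameters of that module by central elements, and then assemble the results. We
treat each pair $L_k,B_k$ in a similar way. The parameters are now recorded by
$L_{k-1},L_{k+1}$, which are central for that pair. We do not need the
$q$-tetrahedron algebra itself. Two new difficulties arise. First, our algebra is
given by a presentation, so its semisimplicity has to be proved. Second,
neighbouring Leonard pairs have to be fitted together. For the latter we use the
$L_k$ as Okounkov and Vershik \cite{OV} use the Jucys--Murphy elements.

\medskip\noindent
Sections 2 and 3 introduce $\aw(n)$ and $\cZ$. Section 4 deals with a single pair
of operators. The presentation is proved in Section 5, and the conjecture for
three factors in Section 6.

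\medskip\noindent
All algebras are unital, associative, and over $\C$. We fix a nonzero $q\in\C$
that is not a root of unity, and an integer $n\geq 3$.

\section{The Askey--Wilson algebra $\aw(n)$}

In this section we define $\aw(n)$ and put its relations in a convenient form. For
an integer $x$ set
\[
\{x\}=q^x-q^{-x},\qquad \chi_x=q^x+q^{-x},\qquad \theta_x=\chi_x/\chi_1 .
\]
We have $\theta_x=\theta_y$ only for $x=\pm y$, and $\theta_x^2=1$ only for
$x=\pm1$. Write
\[
[X,Y]_q=\frac{qXY-q^{-1}YX}{q-q^{-1}}.
\]
An {\it interval} is a set $[i,j]=\{i,i+1,\ldots,j\}$ with $1\le i\le j\le n$. A
{\it chain} is a sequence of disjoint intervals, in increasing or decreasing
order, each adjacent to the next.

\begin{definition}\rm \cite[Section 2]{CFPR} \label{def:aw}
The algebra $\aw(n)$ has a generator $C_I$ for each interval $I$. For a chain
$(I,H,J)$ abbreviate
\[
C_{I,J}=-[C_{I\cup H},C_{H\cup J}]_q+C_IC_J+C_HC_{I\cup H\cup J}.
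\]
The defining relations are these.
\begin{enumerate}
\item[(i)] $C_I$ and $C_J$ commute if $I,J$ are disjoint or nested.
\item[(ii)] For each chain $(I_1,I_2,I_3)$,
\[
C_{I_1\cup I_2}=-[C_{I_2\cup I_3},C_{I_1,I_3}]_q+C_{I_1}C_{I_2}
+C_{I_3}C_{I_1\cup I_2\cup I_3}.
\]
\item[(iii)] For each chain $(I_1,I_2,I_3,I_4)$,
\[
C_{I_1,I_4}=-[C_{I_1,I_3},C_{I_3\cup I_4}]_q+C_{I_1}C_{I_4}
+C_{I_3}C_{I_1,I_3\cup I_4}.
\]
\end{enumerate}
\end{definition}

\begin{definition}\rm \label{def:triple}
Given a chain $(I_1,I_2,I_3)$, set
\[
A=C_{I_1\cup I_2},\qquad B=C_{I_2\cup I_3},\qquad D=C_{I_1,I_3}.
\]
Let $c_i=C_{I_i}$ for $i=1,2,3$ and $c_0=C_{I_1\cup I_2\cup I_3}$. Define
\begin{align*}
\alpha&=c_1c_2+c_3c_0,\qquad \beta=c_2c_3+c_1c_0,\qquad \eta=c_1c_3+c_2c_0,\\
\sigma&=c_0^2+c_1^2+c_2^2+c_3^2+\chi_1^2c_0c_1c_2c_3,\\
\omega&=q\chi_1ABD+q^2A^2+q^{-2}B^2+q^2D^2
-\chi_1(q\alpha A+q^{-1}\beta B+q\eta D)+\sigma-1.
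\end{align*}
\end{definition}

\begin{lemma}\label{lem:three}
The elements $c_0,\ldots,c_3$ commute with each other and with $A,B,D$, and
\begin{equation}\label{eq:aw}
A+[B,D]_q=\alpha,\qquad B+[D,A]_q=\beta,\qquad D+[A,B]_q=\eta .
\end{equation}
Consequently
\begin{equation}\label{eq:tri}
B-[[A,B]_q,A]_q=\beta-\eta A.
\end{equation}
\end{lemma}
\begin{pf}
The first claim follows from Definition \ref{def:aw}(i). In (\ref{eq:aw}) the
first equation is Definition \ref{def:aw}(ii), and the third is the definition of
$D$. Given the third, the second is equivalent to (\ref{eq:tri}). Finally
(\ref{eq:tri}) is Definition \ref{def:aw}(ii) for the reversed chain, since
$[A,[B,A]_q]_q=[[A,B]_q,A]_q$.
\end{pf}

\begin{note}\rm \label{note:central}
After rescaling by $\chi_1$, the equations (\ref{eq:aw}) are the relations of the
universal Askey--Wilson algebra \cite{T}. Up to a scalar factor and the term
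$\sigma-1$, the element $\omega$ is its Casimir element. Hence (\ref{eq:aw})
implies that $\omega$ commutes with $A,B,D$ \cite[Section 6]{T}.
\end{note}

\begin{lemma}\label{lem:four}
Given a chain $(I_1,I_2,I_3,I_4)$, set
\[
L=C_{I_1\cup I_2},\quad L'=C_{I_1\cup I_2\cup I_3},\quad
B=C_{I_2\cup I_3},\quad B'=C_{I_3\cup I_4},\quad T=C_{I_2\cup I_3\cup I_4},
\]
and $N=(C_{I_2}C_{I_3}-B)C_{I_1\cup I_2\cup I_3\cup I_4}$. Then
\begin{align}
C_{I_3}[L,T]_q-[L',T]_q&=[L,[B,B']_q]_q-C_{I_2}[L',B']_q+N,\label{eq:f1}\\
C_{I_3}[T,L]_q-[T,L']_q&=[[B',B]_q,L]_q-C_{I_2}[B',L']_q+N.\label{eq:f2}
\end{align}
\end{lemma}
\begin{pf}
In Definition \ref{def:aw}(iii), expand $C_{I_1,I_4}$, $C_{I_1,I_3}$ and
$C_{I_1,I_3\cup I_4}$. The terms $C_{I_1}C_{I_4}$ and $C_{I_1}C_{I_3}B'$ cancel.
Since $L$ commutes with $B'$, we have $[[L,B]_q,B']_q=[L,[B,B']_q]_q$, and
(\ref{eq:f1}) follows. Reversing the chain fixes $B$ and $N$, and exchanges $L$
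with $B'$, $L'$ with $T$, and $I_2$ with $I_3$. This turns (\ref{eq:f1}) into
(\ref{eq:f2}).
\end{pf}

\section{The centralizer algebra; preliminaries}

In this section we collect the facts about $U=U_q(\mathfrak{sl}_2)$ that will be
used. The algebra $U$ has generators $E,F,K^{\pm1}$ with $KE=q^2EK$,
$KF=q^{-2}FK$ and $EF-FE=(K-K^{-1})/\{1\}$. Its coproduct is given by
\[
\Delta(E)=E\otimes1+K\otimes E,\qquad \Delta(F)=F\otimes K^{-1}+1\otimes F,\qquad
\Delta(K)=K\otimes K.
\]
The central element
\[
\Lambda=\chi_1^{-1}\bigl(\{1\}^2FE+qK+q^{-1}K^{-1}\bigr)
\]
acts on $V_x$ as $\theta_x$. The module $V_x\otimes V_a$ is the direct sum of the
$V_y$ with $y$ in
\[
J(x,a)=\bigl\{\,|x-a|+1,\ |x-a|+3,\ \ldots,\ x+a-1\,\bigr\}.
\]
The condition $y\in J(x,a)$ is symmetric in $x,y,a$. It is equivalent to
\begin{equation}\label{eq:cg}
|y-x|\le a-1,\qquad x+y\ge a+1,\qquad x+y\equiv a+1\pmod 2 .
\end{equation}

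\medskip\noindent
For an interval $I$, let $\Lambda_I\in U^{\otimes n}$ be the iterated coproduct of
$\Lambda$ placed in the tensor factors indexed by $I$.

\begin{proposition}{\rm \cite{CFPR}; see also \cite{CL,H2}} \label{prop:hom}
The assignment $C_I\mapsto\Lambda_I$ defines an algebra homomorphism
$\aw(n)\to U^{\otimes n}$. It sends the element $\omega$ of each chain
$(I_1,I_2,I_3)$ to $0$.
\end{proposition}

\noindent
From now on $a_1,\ldots,a_n$ are fixed positive integers, and
$\cZ={\rm End}_U(V_{a_1}\otimes\cdots\otimes V_{a_n})$. Each $\Lambda_I$ commutes
with the diagonal action of $U$, so Proposition \ref{prop:hom} gives a homomorphism
\[
\varphi:\aw(n)\to\cZ .
\]

\begin{definition}\rm
A {\it path} is a sequence $x=(x_1,\ldots,x_n)$ such that $x_1=a_1$ and
$x_k\in J(x_{k-1},a_k)$ for $2\le k\le n$. Let $J_k$ be the set of $k$th
coordinates of paths. Let $P_\ell$ be the set of paths with $x_n=\ell$.
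\end{definition}

\noindent
Decompose the tensor product one factor at a time. We obtain one summand $V_{x_n}$
for each path $x$, and $\Lambda_{[1,k]}$ acts on this summand as $\theta_{x_k}$.
In particular
\begin{equation}\label{eq:dim}
\dim\cZ=\sum_{\ell\in J_n}|P_\ell|^2 .
\end{equation}

\section{Pairs of $q$-Racah type}

In this section we study the relations (\ref{eq:aw}) when the $c_i$ are scalars.
The formulas for a single irreducible module go back to Zhedanov \cite{Zh}. We
need them in an algebra that is not known to be semisimple.

\medskip\noindent
For integers $x,y$ put $s(y,x)=(q\theta_y-q^{-1}\theta_x)/\{1\}$. If elements
$A,Y$ of an algebra satisfy $AY=\theta_yY$ and $YA=\theta_xY$, then
\begin{equation}\label{eq:s}
[A,Y]_q=s(y,x)Y,\qquad [Y,A]_q=s(x,y)Y .
\end{equation}
Direct expansion gives
\begin{gather}
s(x,x)=\theta_x,\qquad s(x\pm2,x)=q^{1\pm x},\qquad s(x,x\pm2)=q^{-1\mp x},
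\label{eq:s1}\\
\{1\}^2\bigl(1-s(y,x)s(x,y)\bigr)=(\theta_y-\theta_{x+2})(\theta_y-\theta_{x-2}).
\label{eq:s2}
\end{gather}

\begin{assumption}\rm \label{ass:loc}
Let $r_0,\ldots,r_3$ be positive integers and put $c_i=\theta_{r_i}$. Let $\cT$ be
an algebra generated by elements $A,B,D$ that satisfy (\ref{eq:aw}). Here
$\alpha,\beta,\eta,\sigma,\omega$ are given by the formulas of Definition
\ref{def:triple}. Assume that $\prod_{x\in S}(A-\theta_x)=0$ for a finite set $S$
of positive integers. For $x\in S$ let $f_x$ be the spectral idempotent of $A$ for
$\theta_x$, which may be zero. For $x\notin S$ put $f_x=0$.
\end{assumption}

\noindent
For a nonzero integer $z$ define
\[
\pi(z)=\frac{(\chi_z-\chi_{r_1+r_2})(\chi_z-\chi_{r_1-r_2})
(\chi_z-\chi_{r_3+r_0})(\chi_z-\chi_{r_3-r_0})}{\chi_1^2\{z\}^2}.
\]
For $z>0$ this vanishes exactly when $z$ is one of $r_1+r_2$, $|r_1-r_2|$,
$r_3+r_0$, $|r_3-r_0|$.

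\begin{lemma}\label{lem:loc}
Under Assumption \ref{ass:loc} the following hold for positive integers $x,y$.
\begin{enumerate}
\item[\rm(i)] $f_yBf_x=0$ unless $y\in\{x-2,x,x+2\}$.
\item[\rm(ii)] If $x\ge2$, then $f_xBf_x\in\C f_x$.
\item[\rm(iii)] For each sign such that $x\pm1\ne0$,
\[
\{x\}\{x\pm2\}\,f_xBf_{x\pm2}Bf_x=\bigl(\pi(x\pm1)-\omega\bigr)f_x .
\]
\item[\rm(iv)] If $r_1=r_2$ and $r_3=r_0$, then
$\omega f_1=\{1\}^2(f_1Bf_1-c_1c_3f_1)^2$.
\end{enumerate}
\end{lemma}
\begin{pf}
For (i), multiply (\ref{eq:tri}) on the left by $f_y$ and on the right by $f_x$,
and use (\ref{eq:s}), (\ref{eq:s2}).

For the remaining parts we compute in $f_x\cT f_x$, whose identity is $f_x$. Put
\[
\theta=\theta_x,\qquad b=f_xBf_x,\qquad g=f_xDf_x,\qquad p_\pm=f_xBf_{x\pm2}Bf_x .
\]
The last two equations of (\ref{eq:aw}) give $b+\theta g=\beta$ and
$g+\theta b=\eta$. So $b$ and $g$ commute, and
\begin{equation}\label{eq:bg}
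(1+\varepsilon\theta)(b+\varepsilon g)=\beta+\varepsilon\eta
\qquad(\varepsilon=\pm1).
\end{equation}
This proves (ii). By the third equation of (\ref{eq:aw}) and (\ref{eq:s1}),
\[
f_{x\pm2}Df_x=-q^{1\pm x}f_{x\pm2}Bf_x,\qquad
f_xDf_{x\pm2}=-q^{-1\mp x}f_xBf_{x\pm2}.
\]
Substitute these into the first equation of (\ref{eq:aw}) and into the definition
of $\omega$. In the latter, replace $\beta,\eta$ by $b+\theta g$, $g+\theta b$. We
get
\begin{align*}
\{x+2\}p_+-\{x-2\}p_-&=\{1\}(\theta-\alpha+bg),\\
q^x\{x+2\}p_+-q^{-x}\{x-2\}p_-+\omega f_x
&=q^2\theta^2-q\chi_x\alpha+\sigma-1-b^2-g^2-q^{-1}\chi_xbg .
\end{align*}
Eliminate $p_\mp$, and write $z=x\pm1$, $z'=x\mp1$. The result is
\begin{equation}\label{eq:p}
\{x\}\{x\pm2\}p_\pm+\omega f_x
=\frac{\{z\}^2}{\chi_1^2}-\alpha\chi_z+\sigma-(b^2+g^2+\chi_{z'}bg).
\end{equation}

Suppose $z\ne0$. We have
\begin{gather*}
4(b^2+g^2+\chi_{z'}bg)=(\chi_{z'}+2)(b+g)^2-(\chi_{z'}-2)(b-g)^2,\\
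(\chi_z+2\varepsilon)(\chi_{z'}+2\varepsilon)=\chi_1^2(1+\varepsilon\theta)^2 .
\end{gather*}
By these and (\ref{eq:bg}), the right side of (\ref{eq:p}) equals
\begin{equation}\label{eq:pf}
\frac{\{z\}^2}{\chi_1^2}-\alpha\chi_z+\sigma+\frac{\chi_1^2}{4}
\left(\frac{(\beta-\eta)^2}{\chi_z-2}-\frac{(\beta+\eta)^2}{\chi_z+2}\right).
\end{equation}
Now $\{z\}^2=\chi_z^2-4$, and the numerator of $\pi(z)$ is the product of
\[
\chi_z^2-\chi_1^2c_1c_2\chi_z+\chi_1^2(c_1^2+c_2^2)-4
\]
and the same expression in $c_3,c_0$. So (\ref{eq:pf}) is the partial fraction
expansion of $\pi(z)$ in the variable $\chi_z$. This proves (iii).

For (iv), take $x=1$ and the lower sign in (\ref{eq:p}), so that $z=0$ and
$p_-=0$. Put $h=c_1c_3$ and $t=b-h$. Then $\eta=2h$, $g=h-t$ and
$\sigma=2\alpha+\chi_1^2h^2$. The right side of (\ref{eq:p}) becomes
$(\chi_2-2)t^2=\{1\}^2t^2$.
\end{pf}

\noindent
Given idempotents $e,e'$ of an algebra, we call an element $u=e'ue$
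{\it invertible} from $e$ to $e'$ if there is $u^{-1}=eu^{-1}e'$ with $u^{-1}u=e$
and $uu^{-1}=e'$.

\begin{proposition}\label{prop:loc}
Under Assumption \ref{ass:loc}, suppose that $S=J(r_1,r_2)\cap J(r_3,r_0)$, that
$\omega=0$, and that $B$ is annihilated by a polynomial with distinct roots.
\begin{enumerate}
\item[\rm(i)] If $x,x+2\in S$, then $f_{x+2}Bf_x$ is invertible from $f_x$ to
$f_{x+2}$. Its inverse is a scalar multiple of $f_xBf_{x+2}$.
\item[\rm(ii)] $f_xBf_x\in\C f_x$ for all $x\in S$.
\end{enumerate}
\end{proposition}
\begin{pf}
(i) Here $x+1$ is greater than $|r_1-r_2|$ and $|r_3-r_0|$, and less than
$r_1+r_2$ and $r_3+r_0$. So $\pi(x+1)\ne0$. Apply Lemma \ref{lem:loc}(iii) at $x$
with the upper sign, and at $x+2$ with the lower sign.

(ii) By Lemma \ref{lem:loc}(ii) we may assume $x=1$. Then $r_1=r_2$ and $r_3=r_0$.
By Lemma \ref{lem:loc}(iv), the element $t=f_1Bf_1-c_1c_3f_1$ has square zero.
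Suppose $t\neq0$.

For $y\in S$ let $v_y=f_yBf_{y-2}B\cdots Bf_1$, which is invertible by (i). The
map $Y\mapsto(v_y^{-1}Yv_z)_{y,z\in S}$ is a homomorphism from $\cT$ to the
matrices over $f_1\cT f_1$. It sends $B$ to a matrix whose entries all lie in
$\C$, except for the $(1,1)$-entry $c_1c_3+t$. We regard this as a matrix over the
local ring $\C[t]\cong\C[X]/(X^2)$. Its trace is not in $\C$. On the other hand,
by hypothesis it is a $\C$-linear combination of idempotent matrices over $\C[t]$.
An idempotent matrix over a commutative local ring has integer trace, so we have a
contradiction.
\end{pf}

\noindent
Thus a nonzero $\cT$ as in Proposition \ref{prop:loc} is a full matrix algebra.
The elements $A,B$ act on its irreducible module as the Leonard pair of $q$-Racah
type from the Racah problem \cite{GZ,H2}.

\section{A presentation for $\cZ$}

We now return to $n$ tensor factors.

\begin{assumption}\rm \label{ass:main}
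We assume $a_k\ge2$ for $3\le k\le n-1$.
\end{assumption}

\noindent
This loses no generality, since deleting a trivial tensor factor does not change
$\cZ$. For $n=3$ the assumption is vacuous.

\begin{definition}\rm \label{def:R}
Put $L_k=C_{[1,k]}$ for $1\le k\le n$. For $2\le k\le n-1$ put
$B_k=C_{[k,k+1]}$, and let $\omega_k$ be the element $\omega$ of the chain
$([1,k-1],\{k\},\{k+1\})$. Let $\cR$ be the quotient of $\aw(n)$ by the relations
\begin{gather}
C_{\{k\}}=\theta_{a_k}\qquad(1\le k\le n),\tag{R1}\\
\prod_{\substack{z\in J_{k-1}\\ z\ne w}}(L_{k-1}-\theta_{z})
\prod_{y\in J(w,a_k)}(L_k-\theta_y)=0\qquad(2\le k\le n,\ w\in J_{k-1}),\tag{R2}\\
\prod_{y\in J(a_k,a_{k+1})}(B_k-\theta_y)=0\qquad(2\le k\le n-1),\tag{R3}\\
\omega_k=0\qquad(2\le k\le n-1).\tag{R4}
\end{gather}
\end{definition}

\noindent
These relations hold in $\cZ$, by the Clebsch--Gordan rule and Proposition
\ref{prop:hom}. So $\varphi$ induces a homomorphism $\cR\to\cZ$, which we also
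call $\varphi$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main}, the map $\varphi:\cR\to\cZ$ is an isomorphism.
\end{theorem}

\noindent
Five lemmas prepare the proof. They are all stated under Assumption
\ref{ass:main}. Let $\epsilon_k$ be the $k$th unit vector in $\mathbb Z^n$.

\begin{lemma}\label{lem:idem}
There are orthogonal idempotents $e_x\in\cR$, indexed by the paths and summing to
$1$, such that $L_ke_x=\theta_{x_k}e_x$ for all $k$. Each $e_x$ is a polynomial in
$L_1,\ldots,L_n$, and $\varphi(e_x)\ne0$. Moreover $e_y\cR e_x=0$ unless
$x_n=y_n$.
\end{lemma}
\begin{pf}
The $L_k$ commute, and $L_1=\theta_{a_1}$. Suppose that $L_{k-1}$ is annihilated
by $\prod_{z\in J_{k-1}}(X-\theta_z)$. Then the first product in (R2) is a nonzero
multiple of the spectral idempotent of $L_{k-1}$ for $\theta_w$. On that
eigenspace, (R2) says that $L_k$ is diagonalizable with eigenvalues among the
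$\theta_y$, $y\in J(w,a_k)$. Induction on $k$ now gives the $e_x$. The element
$\varphi(e_x)$ is the projection onto the summand of the tensor product indexed by
$x$. The last claim holds because $L_n$ is central.
\end{pf}

\begin{lemma}\label{lem:arrow}
Let $2\le k\le n-1$ and let $x,y$ be paths.
\begin{enumerate}
\item[\rm(i)] $e_yB_ke_x=0$ unless $y=x$ or $y=x\pm2\epsilon_k$.
\item[\rm(ii)] $e_xB_ke_x\in\C e_x$.
\item[\rm(iii)] If $y=x+2\epsilon_k$, then $u_{yx}=e_yB_ke_x$ is invertible from
$e_x$ to $e_y$. Its inverse is a scalar multiple of $e_xB_ke_y$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $f$ be the sum of the $e_z$ over the paths $z$ that agree with $x$ outside
position $k$. It is a polynomial in the $L_j$ with $j\neq k$, so it commutes with
$B_k$. Apply Lemma \ref{lem:three} to the chain $([1,k-1],\{k\},\{k+1\})$. The
subalgebra of $f\cR f$ generated by $A=fL_k$ and $B=fB_k$ then satisfies
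Assumption \ref{ass:loc}, with
\[
(r_1,r_2,r_3,r_0)=(x_{k-1},a_k,a_{k+1},x_{k+1}),\qquad
S=J(r_1,r_2)\cap J(r_3,r_0).
\]
The spectral idempotents of $A$ are the summands $e_z$ of $f$. By (R3) and (R4),
Proposition \ref{prop:loc} applies. Together with Lemma \ref{lem:loc}(i) it gives
the result.
\end{pf}

\begin{lemma}\label{lem:gen}
The algebra $\cR$ is generated by $L_1,\ldots,L_n$ and $B_2,\ldots,B_{n-1}$.
\end{lemma}
\begin{pf}
Let $\cR'$ be the subalgebra that these elements generate. It contains every
$e_x$. We show by induction on $j-i$ that $T=C_{[i,j]}$ lies in $\cR'$. We may
assume $i\ge2$ and $j\ge i+2$. It suffices to show that $Y=e_yTe_x$ lies in $\cR'$
for all paths $x,y$.

Apply (\ref{eq:tri}) to the chains
\[
([1,i-1],\{i\},[i+1,j])\qquad\mbox{and}\qquad([1,i-1],[i,i+1],[i+2,j]).
\]
For both chains $B=T$. For the first $A=L_i$, and for the second $A=L_{i+1}$. In
both cases the right side of (\ref{eq:tri}) lies in $\cR'$ by induction. So by
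(\ref{eq:s}),
\[
\bigl(1-s(y_k,x_k)s(x_k,y_k)\bigr)Y\in\cR'\qquad(k=i,\,i+1).
\]
We are done unless both coefficients vanish. In that case put $\xi=s(y_i,x_i)$ and
$\xi'=s(y_{i+1},x_{i+1})$. Then $s(x_i,y_i)=\xi^{-1}$ and
$s(x_{i+1},y_{i+1})=\xi'^{-1}$.

Now apply Lemma \ref{lem:four} to the chain $([1,i-1],\{i\},\{i+1\},[i+2,j])$. The
right sides of (\ref{eq:f1}), (\ref{eq:f2}) lie in $\cR'$ by induction. With
$c=\theta_{a_{i+1}}$ we obtain
\[
(c\,\xi-\xi')Y\in\cR',\qquad(c\,\xi^{-1}-\xi'^{-1})Y\in\cR'.
\]
If both of these coefficients vanished, then $c^2=1$ and so $a_{i+1}=1$. This is
excluded by Assumption \ref{ass:main}, since $3\le i+1\le n-1$. Hence $Y\in\cR'$.
\end{pf}

\begin{lemma}\label{lem:square}
Let $2\le k<h\le n-1$. Suppose that $x$, $x'=x+2\epsilon_k$, $x''=x+2\epsilon_h$
and $y=x+2\epsilon_k+2\epsilon_h$ are paths. Then $u_{yx'}u_{x'x}$ is a nonzero
scalar multiple of $u_{yx''}u_{x''x}$.
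\end{lemma}
\begin{pf}
By Lemma \ref{lem:arrow}(i) the two products are $e_yB_hB_ke_x$ and
$e_yB_kB_he_x$. Both are invertible, and hence nonzero. If $h\ge k+2$ they are
equal, because $B_k$ and $B_h$ commute.

Let $h=k+1$, and apply Lemma \ref{lem:four} to the chain
$([1,k-1],\{k\},\{k+1\},\{k+2\})$. Then $L=L_k$, $L'=L_{k+1}$, $B=B_k$ and
$B'=B_{k+1}$. Multiply (\ref{eq:f1}), (\ref{eq:f2}) on the left by $e_y$ and on
the right by $e_x$. The last two terms of each equation vanish, because one
commutes with $L$ and the other with $L'$. By (\ref{eq:s}) and (\ref{eq:s1}) it
follows that $e_y[B,B']_qe_x$ and $e_y[B',B]_qe_x$ are scalar multiples of
$e_yTe_x$. Since $q^2\neq q^{-2}$, the same is true of $e_yBB'e_x$ and
$e_yB'Be_x$.
\end{pf}

\begin{lemma}\label{lem:paths}
For $\ell\in J_n$ the set $P_\ell$ is closed under coordinatewise maximum. In
particular it has a greatest element $m$. If $x\in P_\ell$ and $x\ne m$, then
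$x+2\epsilon_k\in P_\ell$ for some $k$ with $2\le k\le n-1$.
\end{lemma}
\begin{pf}
The first claim follows from (\ref{eq:cg}). For the last, let
$H=\{k: m_k>x_k\}$. This is a nonempty subset of $[2,n-1]$. Choose $k\in H$ with
$x_k$ minimal, and suppose that $x+2\epsilon_k$ is not a path. By (\ref{eq:cg})
there is $h\in\{k-1,k+1\}$ with $x_k-x_h=a-1$, where $a=a_{\max(h,k)}$. Since
$m_k-m_h\le a-1$ and $m_k>x_k$, we have $h\in H$. So $3\le\max(h,k)\le n-1$, and
therefore $a\ge2$. Then $x_h<x_k$, contrary to the choice of $k$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
Fix $\ell\in J_n$ and let $m$ be the greatest element of $P_\ell$. By Lemma
\ref{lem:paths}, every $x\in P_\ell$ can be raised to $m$ inside $P_\ell$ by steps
of the form $z\mapsto z+2\epsilon_k$. Multiplying the corresponding elements from
Lemma \ref{lem:arrow}(iii), we get an element $u_x$ that is invertible from $e_x$
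to $e_m$.

We claim that, up to a nonzero scalar, $u_x$ does not depend on the steps chosen.
We use the diamond argument of Newman \cite{N}, by induction on
$\sum_k(m_k-x_k)$. If two sequences have the same first step, the induction
hypothesis applies. Otherwise they begin with $x+2\epsilon_k$ and $x+2\epsilon_h$,
where $k\ne h$. The maximum $y$ of these two paths lies in $P_\ell$. By induction
we may assume that both sequences go next to $y$ and agree from there on. The
claim then follows from Lemma \ref{lem:square}.

By the claim, if $y=x+2\epsilon_k\in P_\ell$ then $u_yu_{yx}$ is a nonzero scalar
multiple of $u_x$. So by Lemma \ref{lem:arrow},
\[
e_yB_ke_x\in\C\,u_y^{-1}u_x\qquad(x,y\in P_\ell,\ 2\le k\le n-1).
\]
The elements $u_y^{-1}u_x$ multiply as matrix units, and $u_x^{-1}u_x=e_x$. Let
$\ell$ vary. By Lemmas \ref{lem:idem} and \ref{lem:gen}, these elements span
$\cR$.

Each $\varphi(u_y^{-1}u_x)$ is invertible from $\varphi(e_x)$ to $\varphi(e_y)$,
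so it is a nonzero element of $\varphi(e_y)\cZ\varphi(e_x)$. These images are
therefore linearly independent, and $\varphi$ is injective. Their number is
$\sum_\ell|P_\ell|^2$, so $\varphi$ is surjective by (\ref{eq:dim}).
\end{pf}

\begin{remark}\rm
The relation (R4) does not follow from the others. Take $n=3$ and
$a_1=a_2=a_3=2$. The values $L_2=B_2=1$, $L_3=\theta_2$ define a one-dimensional
$\aw(3)$-module that satisfies (R1)--(R3). But the only irreducible $\cZ$-module
on which $L_3=\theta_2$ has dimension 2.
\end{remark}

\section{The conjecture for three factors}

In this section $n=3$, and $A,B,D,\omega$ refer to the chain
$(\{1\},\{2\},\{3\})$. Put $Y_1=B$, $Y_2=D$, $Y_3=A$. For $\{i,j,k\}=\{1,2,3\}$
define the set
\[
M_k=\{\,\theta_\ell-\theta_x:\ x\in J(a_i,a_j),\ \ell\in J(x,a_k)\,\}.
\]

\begin{definition}\rm \label{def:Q}
Let $\cQ$ be the quotient of $\aw(3)$ by $\prod_{\ell\in J_3}(L_3-\theta_\ell)=0$
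and, for $\{i,j,k\}=\{1,2,3\}$, by
\[
C_{\{k\}}=\theta_{a_k},\qquad
\prod_{x\in J(a_i,a_j)}(Y_k-\theta_x)=0,\qquad
\prod_{\mu\in M_k}(L_3-Y_k-\mu)=0 .
\]
\end{definition}

\noindent
In \cite{CVZ} the authors give a list of relations that hold in $\cZ$, and
conjecture that these relations present $\cZ$. Their list contains the relations
of Definition \ref{def:Q}. (Their spin $j$ corresponds to dimension $2j+1$, and
their generators are ours multiplied by $\chi_1$.) So the next theorem proves
their conjecture for transcendental $q$. Note that the relation $\omega=0$ is not
assumed.

\begin{theorem}\label{thm:cvz}
Let $q$ be transcendental. For all positive integers $a_1,a_2,a_3$, the map
$\varphi$ induces an isomorphism $\cQ\to\cZ$.
\end{theorem}

\noindent
We will use the following part of Huang's classification. It comes from a basis in
which $A$ is lower bidiagonal and $B$ is upper bidiagonal, the split form that is
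also used in \cite{IT}.

\begin{proposition}{\rm \cite[Section 4]{H1}} \label{prop:huang}
Let $A,B,D$ act irreducibly on a vector space of finite dimension $d$, and satisfy
(\ref{eq:aw}) for scalars $\alpha,\beta,\eta$. Then there are nonzero scalars
$\lambda_1,\lambda_2,\lambda_3$ with the following properties. The eigenvalues of
$\chi_1A$, $\chi_1B$, $\chi_1D$ are
\[
\lambda q^{i}+\lambda^{-1}q^{-i}\qquad(i=d-1,\,d-3,\,\ldots,\,1-d),
\]
where $\lambda=\lambda_1,\lambda_2,\lambda_3$ respectively. Moreover
\[
\chi_1^2\alpha=(\lambda_1+\lambda_1^{-1})\chi_d
+(\lambda_2+\lambda_2^{-1})(\lambda_3+\lambda_3^{-1}).
\]
\end{proposition}

\noindent
The algebra $\cQ$ is a direct product of algebras $\cQ_\ell$ $(\ell\in J_3)$, with
$L_3=\theta_\ell$ in $\cQ_\ell$. Each $\cQ_\ell$ satisfies Assumption
\ref{ass:loc} with $(r_1,r_2,r_3,r_0)=(a_1,a_2,a_3,\ell)$ and $S=J(a_1,a_2)$. By
(\ref{eq:aw}) it is spanned by the ordered monomials in $A,B,D$, so it has finite
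dimension. In the next three lemmas $q$ is transcendental and $\ell\in J_3$ is
fixed.

\begin{lemma}\label{lem:spec}
Let $\{i,j,k\}=\{1,2,3\}$, and let $\theta_x$ with $x>0$ be an eigenvalue of $Y_k$
in $\cQ_\ell$. Then $x\in J(a_i,a_j)$. Moreover $x\in J(a_k,\ell)$ or $x=\ell$.
\end{lemma}
\begin{pf}
The first claim is immediate from Definition \ref{def:Q}. That definition also
gives $\theta_\ell-\theta_x=\theta_{\ell'}-\theta_{x'}$ for some positive
$x',\ell'$ with $\ell'\in J(x',a_k)$. The numbers $\chi_0,\chi_1,\chi_2,\ldots$
are linearly independent over $\mathbb Q$. So either $x=\ell$ or
$(x,\ell)=(x',\ell')$.
\end{pf}

\begin{lemma}\label{lem:walls}
Let $W$ be an irreducible $\cQ_\ell$-module of dimension $d$. In Proposition
\ref{prop:huang} we may take $\lambda_i=q^{y_i}$ with integers $y_i\ge0$. Then, as
multisets,
\begin{equation}\label{eq:walls}
\bigl\{\,y_1+d,\ |y_1-d|,\ y_2+y_3,\ |y_2-y_3|\,\bigr\}
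=\bigl\{\,a_1+a_2,\ |a_1-a_2|,\ a_3+\ell,\ |a_3-\ell|\,\bigr\}.
\end{equation}
Moreover $\omega W=0$.
\end{lemma}
\begin{pf}
All eigenvalues of $A,B,D$ have the form $\theta_x$, so each $\lambda_i$ is an
integral power of $q$. Replacing $\lambda_i$ by its inverse changes nothing in
Proposition \ref{prop:huang}, so we may take $y_i\geq0$. We now have
\[
\chi_{y_1}\chi_d+\chi_{y_2}\chi_{y_3}=\chi_1^2\alpha
=\chi_{a_1}\chi_{a_2}+\chi_{a_3}\chi_\ell .
\]
Expand using $\chi_u\chi_v=\chi_{u+v}+\chi_{|u-v|}$. Linear independence gives
(\ref{eq:walls}), and in particular $\pi(y_1+d)=0$.

The largest $x$ with $f_xW\ne0$ is $y_1+d-1$. For this $x$, Lemma
\ref{lem:loc}(iii) gives $\omega f_xW=0$. Since $\omega$ is central and $W$ is
irreducible, $\omega W=0$.
\end{pf}

\begin{lemma}\label{lem:diag}
In $\cQ_\ell$ we have $f_x=0$ for all $x\notin J(a_3,\ell)$.
\end{lemma}
\begin{pf}
Suppose not. By Lemma \ref{lem:spec} we have $f_\ell\ne0$, $\ell\in J(a_1,a_2)$
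and $\ell\notin J(a_3,\ell)$. Since $\ell$ lies in both $J(a_1,a_2)$ and $J_3$,
the integer $a_3$ is odd. So $a_3\ge2\ell+1$ by (\ref{eq:cg}). Also
$a_1,a_2\geq2$, for otherwise $J(a_1,a_2)=\{\ell\}$ and $J_3=J(a_3,\ell)$. By
Lemma \ref{lem:spec}, every $x\ne\ell$ with $f_x\ne0$ satisfies
\begin{equation}\label{eq:above}
x\ge a_3-\ell+1\ge\ell+2 .
\end{equation}

A nonzero idempotent does not lie in the radical. So there is an irreducible
module $W$ with $f_\ell W\neq0$. We show that $\dim W=1$. If $f_{\ell+2}\ne0$,
then $\ell+1=a_3-\ell$ by (\ref{eq:above}), and so $\pi(\ell+1)=0$. Hence in every
case $f_\ell Bf_{\ell+2}Bf_\ell W=0$, by Lemmas \ref{lem:loc}(iii) and
\ref{lem:walls}. By this and Lemma \ref{lem:loc}, the sum of the spaces
\[
f_xBf_{x-2}B\cdots Bf_\ell W\qquad(x=\ell+2,\ \ell+4,\ \ldots)
\]
is a submodule of $W$. It does not contain $f_\ell W$, so it is zero. Therefore
$f_\ell W$ is a submodule, and it equals $W$. Thus $A$ acts on $W$ as a scalar.
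Since $A,B$ generate $\cQ_\ell$, we get $\dim W=1$.

In (\ref{eq:walls}) we now have $d=1$ and $y_1=\ell$, so the left side contains
$\ell-1$ and $\ell+1$. The only term on the right that is less than $\ell$ is
$|a_1-a_2|$. Hence $|a_1-a_2|=\ell-1$, and so $a_1+a_2\ge\ell+3$. Since also
$a_3+\ell>\ell+1$, we must have $a_3-\ell=\ell+1$. Adding the two remaining terms
on each side of (\ref{eq:walls}) gives
\[
\max(y_2,y_3)=\frac{a_1+a_2+a_3+\ell}{2}=\max(a_1,a_2)+\ell+1 .
\]
But $B,D$ act on $W$ as $\theta_{y_2},\theta_{y_3}$. So Lemma \ref{lem:spec} gives
$y_2\le a_1+\ell-1$ and $y_3\le a_2+\ell-1$, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:cvz}]
The relations of $\cQ$ hold in $\cZ$ \cite{CVZ}. By Theorem \ref{thm:main} it
therefore suffices to show that (R1)--(R4) hold in each $\cQ_\ell$. The relations
(R1), (R3), and (R2) for $k=2$, are part of Definition \ref{def:Q}. By Lemma
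\ref{lem:diag}, $f_x=0$ for $x$ outside $S'=J(a_1,a_2)\cap J(a_3,\ell)$. This
gives (R2) for $k=3$.

It remains to show $\omega=0$. By Lemma \ref{lem:walls}, $\omega$ lies in the
radical of $\cQ_\ell$ and so is nilpotent. If $x$ is the largest element of $S'$,
then $\pi(x+1)=0$, and Lemma \ref{lem:loc}(iii) gives $\omega f_x=0$. Next suppose
that $x,x+2\in S'$ and $\omega f_{x+2}=0$. Multiplying Lemma \ref{lem:loc}(iii) by
the central element $\omega$ gives
\[
\bigl(\pi(x+1)-\omega\bigr)\,\omega f_x=0 .
\]
Here $\pi(x+1)\ne0$ and $\omega$ is nilpotent, so $\omega f_x=0$. By downward
induction $\omega f_x=0$ for all $x\in S'$. Hence $\omega=0$.
\end{pf}

\begin{example}\rm \label{ex:special}
Theorem \ref{thm:cvz} does not extend to every $q$ that is not a root of unity.
Let $a_1=a_2=a_3=3$ and $q^2+q^{-2}=-1/2$. Since $-1/2$ is not an algebraic
integer, $q$ is not a root of unity. We have $\theta_3=-3/2$ and $\theta_5=-1/4$.
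The values
\[
A=B=L_3=\theta_1=1,\qquad D=\theta_5
\]
satisfy (\ref{eq:aw}) with $\alpha=\beta=\eta=3/4$. They satisfy all the relations
of $\cQ$, because
\[
L_3-A=L_3-B=\theta_3-\theta_3,\qquad L_3-D=\theta_5-\theta_3 .
\]
They also give $C_{\{3\},\{1\}}=D$, and $\omega=\pi(2)=0$. This one-dimensional
module is not a $\cZ$-module, since $(3,1,1)$ is not a path. So at this value of
$q$ the relations on the differences $L_3-Y_k$ are too weak, whereas Theorem
\ref{thm:main} still applies.
\end{example}

\noindent
Our presentation uses intervals of all lengths. When $a_1=\cdots=a_n$ and $q$ is
transcendental, we conjecture that a local presentation exists as well. It should
have generators $C_{[k,k+1]}$, the commutation relations for disjoint intervals,
and the relations that Theorem \ref{thm:main} gives on each set of four
consecutive tensor factors.

\end{document}
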